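\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\def\fp{\mathbb F_{\geqslant0}}
\def\fpp{\mathbb F_{>0}}
\def\Ip{\mathbb I^+}
\def\AJ{A\mathrm J}\def\BJ{B\mathrm J}\def\AM{A\mathrm M}\def\BM{B\mathrm M}

\title{Subset Expansions, Higher Monotonicity, and Positivity\\ for Generalized Binomial Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen and Sahi proved that the binomial coefficients $\binom\lambda\nu$ of interpolation Jack and Macdonald polynomials increase with $\lambda$, and deduced a symmetric function inequality for the containment order.

We show that the Jack binomial coefficients are weighted counts of subsets of the diagram of $\lambda$. This gives inequalities of every order, and proves the falling factorial positivity of shifted Jack polynomials, predicted by Alexandersson and F\'eray, at each positive value of the parameter. For all four families of interpolation polynomials we prove that the mixed differences of $\binom\lambda\nu$ are non-negative, and determine when they vanish.

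We also prove the type $A$ Jack case of the Chen--Sahi integrality and positivity conjecture for a class of shapes $\nu$ containing all rectangles, hooks, and two-row and two-column shapes, and for all shapes in at most three variables. The general case remains open. Finally, we prove their conjecture on formal positivity for the dominance orders.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $P_\lambda(x;\tau)$ be the Jack polynomial in $n$ variables, and put $\Omega_\lambda(x)=P_\lambda(x;\tau)/P_\lambda(\bm1;\tau)$. The Jack binomial coefficients $b_{\lambda\nu}=\binom\lambda\nu$ are defined by
\begin{equation}\label{binom}
\Omega_\lambda(\bm1+x)=\sum_\nu b_{\lambda\nu}\,\Omega_\nu(x).
\end{equation}
By Okounkov--Olshanski \cite{OO}, they are values of interpolation polynomials. They form one of four families, denoted $\AJ,\BJ,\AM,\BM$, according to the type ($A$ or $BC$) and the kind (Jack or Macdonald) of the polynomials.

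Chen and Sahi \cite{CS} attach to each family a cone $\fp$ of positive rational functions of the parameters. Their Theorem~B says that $b_{\lambda\nu}-b_{\mu\nu}\in\fp$ if $\lambda\supseteq\mu$. Their Theorem~A follows: $\Omega_\lambda(\bm1+x)-\Omega_\mu(\bm1+x)$ is \textbf{Jack positive}, that is, an $\fp$-combination of the $\Omega_\nu(x)$, exactly when $\lambda\supseteq\mu$. We strengthen both theorems and address two of their conjectures.

\subsection{Subset Expansions and Symmetric Function Inequalities}

Classical binomial coefficients are monotone because they count subsets. The same explanation works for Jack polynomials. The \textbf{pattern} of a finite set of boxes $A\subset\mathbb Z_{>0}^2$ is obtained by deleting the rows and columns that miss $A$.

\begin{thmx}[Subset Expansion]\label{A}
For the family $\AJ$, there are elements $\pi_\nu(A)\in\fp$, indexed by finite sets of boxes $A$ and partitions $\nu$ of $|A|$, and depending only on $\nu$ and the pattern of $A$, such that
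\[
\sum_{\nu}\pi_\nu(A)=1,\qquad b_{\lambda\nu}=\sum_{A\subseteq\lambda,\ |A|=|\nu|}\pi_\nu(A)\quad\text{for all }\lambda .
\]
Hence $\Omega_\lambda(\bm1+x)=\sum_{A\subseteq\lambda}\Omega_A(x)$, where $\Omega_A=\sum_\nu\pi_\nu(A)\Omega_\nu$.
\end{thmx}

It follows that a finite rational combination $\sum c_\lambda\Omega_\lambda(\bm1+x)$ is Jack positive whenever $\sum_{\lambda\supseteq\kappa}c_\lambda\geqslant0$ for every partition $\kappa$. The inequality of \cite{CS} is the two-term case. A four-term case is the Jack positivity of
\[
\Omega_{\lambda\cup\mu}(\bm1+x)+\Omega_{\lambda\cap\mu}(\bm1+x)-\Omega_\lambda(\bm1+x)-\Omega_\mu(\bm1+x).
\]
The dependence on the pattern alone has a further consequence, Corollary~\ref{AF}, for the conjecture of Alexandersson and F\'eray \cite{AF}.

\subsection{Higher Monotonicity}

A \textbf{corner} of $\lambda$ is a box whose removal leaves a partition. Write $\fpp=\fp\setminus\{0\}$.

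\begin{thmx}[Higher Monotonicity]\label{B}
Let $K$ be a set of corners of $\lambda$. In each of the four families,
\[
\sum_{I\subseteq K}(-1)^{|I|}\,b_{\lambda\setminus I,\,\nu}
\]
lies in $\fpp$ if $\nu\subseteq\lambda$ and $|K|\leqslant|\nu|$, and is zero otherwise.
\end{thmx}

The cases $|K|=0$ and $|K|=1$ give Theorems~C and~B of \cite{CS}.

\subsection{Integrality and Positivity}

Membership in $\fp$ does not force a polynomial to have non-negative coefficients. For the family $\AJ$, let
\[
B_{\lambda\nu}=c_\nu c'_\nu\,b_{\lambda\nu}
\]
be the integral binomial coefficient, where $c_\nu,c_\nu'$ are the two hook products. Conjecture~2 of \cite{CS} asserts that $B_{\lambda\nu}$ always lies in $\Ip=\mathbb Z_{\geqslant0}[\tau]$, and makes a similar assertion for $\BJ$. It is proved there when $\lambda/\nu$ is a single box.

\begin{thmx}[Integrality and Positivity]\label{C}
We have $B_{\lambda\nu}\in\Ip$ in each of the following cases:
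\begin{enumerate}
\item $\lambda$ is arbitrary, and deleting the first column of $\nu$, or its first row, leaves a rectangle (possibly empty);
\item $\nu$ is arbitrary, and $\lambda$ has at most three rows.
\end{enumerate}
\end{thmx}

Case 1 covers all rectangles, all hooks, and all $\nu$ with two rows or two columns. We have neither proved nor disproved the conjecture for the remaining shapes.

\subsection{Formal Positivity for the Dominance Orders}

Let $\fp^{\mathbb R}$ consist of the quotients of polynomials in $\tau$ with non-negative real coefficients. McSwiggen and Sahi \cite{MS} proved the dominance inequalities for Jack polynomials at each fixed $\tau$. The following is the part of \cite[Conjecture~1]{CS} that was left open.

\begin{thmx}[Formal Positivity]\label{D}
Let $x\in[0,\infty)^n$. If $\lambda$ dominates $\mu$, then $\Omega_\lambda(x)-\Omega_\mu(x)\in\fp^{\mathbb R}$. If $\lambda$ weakly dominates $\mu$, then $\Omega_\lambda(\bm1+x)-\Omega_\mu(\bm1+x)\in\fp^{\mathbb R}$.
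\end{thmx}

\subsection{Ideas in the Proofs}

For Theorems~\ref{A} and~\ref{B} we start, as in \cite{CS}, from Okounkov's tableau formulas. We read each summand as a weighted count of placements of $\nu$ inside $\lambda$.

The tableau weights have denominators, so Theorem~\ref{C} needs another approach. We build $\nu$ column by column with operators that are polynomial in $\tau$. Their matrices have negative entries, but they preserve a cone spanned by products of differences. Theorem~\ref{D} comes from making the inequality of \cite{MS} strict.

\subsection{Organization of the Paper}

Section~\ref{pre} collects the known results that we use. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{comb}, and Theorem~\ref{C} in Section~\ref{col}. Section~\ref{app} contains Corollary~\ref{AF}, the proof of Theorem~\ref{D}, and the remaining problems.

\subsection{Related Results}

Alexandersson and F\'eray \cite{AF} proved their conjecture for $\tau=1$, using symmetric group characters, and for one-row $\nu$, using a sum over subsets of $\lambda$. Their one-row result is the closest precedent for Theorems~\ref{A} and~\ref{C}. Naqvi and Sahi \cite{NS} gave a combinatorial formula for $b_{\lambda\nu}$ when $\lambda/\nu$ occupies at most two rows. Naqvi, Sahi and Sergel \cite{NSS} proved positivity for the monomial expansion of interpolation Jack polynomials. They note that this does not settle the positivity of $B_{\lambda\nu}$, a question going back to Sahi.

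Our column recursion rests on the intertwiners of Knop and Sahi \cite{Kn,KS}. It is close in spirit to the signed multiline queue recursion of Ben Dali and Williams \cite{BW}. The generators of our cone are the familiar Temperley--Lieb cup diagrams; see \cite{FK}.

\section{Preliminaries}\label{pre}

\subsection{Notation}

We follow \cite{CS}. Let $\mathcal P_n$ be the set of partitions with at most $n$ parts, and let $[n]=\{1,\dots,n\}$. A box $s=(i,j)$ of $\nu$ has arm $a=\nu_i-j$, leg $l=\nu'_j-i$, coarm $a'=j-1$ and coleg $l'=i-1$. Put
\[
c_\nu=\prod_{s\in\nu}(a+\tau(l+1)),\qquad c'_\nu=\prod_{s\in\nu}(a+1+\tau l).
\]
For the Jack families, $\fp$ consists of the quotients of polynomials with non-negative integer coefficients in $\tau$, or in $\tau,\alpha$. For the Macdonald families, it consists of the rational functions that are non-negative when the parameters $q,t$, or $q,t,\mathsf a$, lie in $(0,1)$.

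\subsection{The Combinatorial Formulas}

A \textbf{reverse tableau} (RT) has entries in $[n]$ that decrease weakly along rows and strictly down columns. Evaluating Okounkov's formulas \cite{Ok1,Ok2} as in \cite[Section~5]{CS} gives
\begin{equation}\label{tab}
b_{\lambda\nu}=\sum_{T}\theta_T\prod_{s\in\nu}\phi_{T,s}(\lambda_{T(s)}),
\end{equation}
summed over RTs of shape $\nu$, where $\theta_T\in\fpp$ does not depend on $\lambda$. With $e=2n-2T(s)-l'\geqslant0$, the factors are
\[
\phi_{T,s}(z)=\begin{cases}
z-a'+l'\tau,&\AJ;\\
(z-a'+l'\tau)(z+a'+e\tau+2\alpha),&\BJ;\\
1-q^{z-a'}t^{l'},&\AM;\\
q^{-z}(1-q^{z-a'}t^{l'})(1-q^{z+a'}t^{e}\mathsf a^2),&\BM.
\end{cases}
\]
For $\AJ$ we have $\theta_T=\psi_T/c'_\nu$, where $\psi_T$ is the usual Jack tableau weight. It is unchanged by an order-preserving relabelling of the entries, and it equals $1$ if $\nu$ is a column. In this family $b_{\lambda\nu}$ does not depend on $n$.

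The next observation is \cite[Lemma~5.1]{CS}, which credits \cite{AF}. We include the proof, since we do not assume $\lambda\supseteq\nu$.

\begin{lemma}\label{van}
The summand of $T$ in \eqref{tab} is zero unless $\lambda_{T(i,j)}\geqslant j$ for all $(i,j)\in\nu$.
\end{lemma}
\begin{proof}
The integers $d_j=\lambda_{T(1,j)}-(j-1)$ satisfy $d_1\geqslant0$ and $d_{j+1}\geqslant d_j-1$. If one of them is zero, so is the summand. Otherwise all are positive, and $\lambda_{T(i,j)}\geqslant\lambda_{T(1,j)}\geqslant j$.
\end{proof}

\subsection{Nonsymmetric Polynomials}\label{ns}

For $\eta\in\mathbb Z_{\geqslant0}^n$, let $\eta^+$ be its decreasing rearrangement, and put
\[
\overline\eta_i=\eta_i+\tau\,\#\{j:\eta_j<\eta_i,\text{ or }\eta_j=\eta_i\text{ and }j>i\}.
\]
Let $s_{ij}$ exchange $x_i$ and $x_j$. Put $s_i=s_{i,i+1}$ and $N_{ij}=(x_i-x_j)^{-1}(1-s_{ij})$, and define
\[
\Phi f=x_nf(x_n,x_1,\dots,x_{n-1}),\quad \omega f=f(x_n-1,x_1,\dots,x_{n-1}),\quad \sigma_i=s_i+\tau N_{i,i+1}.
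\]
We use the following properties of the nonsymmetric Jack polynomials $E_\eta$, from \cite{KS}.
\begin{enumerate}
\item[(E1)] $E_\eta$ is homogeneous and contains $x^\eta$ with coefficient $1$. Its monomials $x^\gamma$ have $\gamma^+\leqslant\eta^+$ in dominance order. If $\eta$ is weakly increasing, no other rearrangement of $\eta$ occurs.
\item[(E2)] $E_\eta$ has eigenvalue $\overline\eta_i-(n-1)\tau$ under
\[\textstyle\xi_i=x_i\partial_i+\tau\sum_{j<i}N_{ij}x_j+\tau\sum_{j>i}x_jN_{ij}.\]
\item[(E3)] $\Phi E_\eta=E_{(\eta_2,\dots,\eta_n,\eta_1+1)}$. If $\eta_i=\eta_{i+1}$, then $s_iE_\eta=E_\eta$. Otherwise $s_iE_\eta$ is a combination of $E_\eta$ and $E_{s_i\eta}$ in which the latter occurs.
\item[(E4)] The symmetric elements of $V_\nu=\operatorname{span}\{E_\eta:\eta^+=\nu\}$ are the multiples of $P_\nu$.
\end{enumerate}
The linear map $\Psi$ from $E_\eta$ to its interpolation analog has the following properties; see \cite{Kn} and \cite[Sections~2.2--3.1]{NSS}.
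\begin{enumerate}
\item[(E5)] For $F$ homogeneous of degree $d$, $\Psi F$ is the unique polynomial that differs from $F$ by terms of degree $<d$ and vanishes at all $\overline\gamma$ with $|\gamma|<d$. Also $\Psi E_\eta$ vanishes at $\overline\gamma$ if $|\gamma|=|\eta|$ and $\gamma\ne\eta$.
\item[(E6)] $\Psi s_i=\sigma_i\Psi$ and $\Psi\Phi=x_n\omega\Psi$. The monic interpolation Jack polynomial is $\Psi P_\nu$, so that $B_{\lambda\nu}=c_\nu(\Psi P_\nu)(\overline\lambda)$.
\end{enumerate}

\section{Proof of Theorems~\ref{A} and~\ref{B} via the Combinatorial Formulas}\label{comb}

For an RT $T$ of shape $\nu$ and a map $C:\nu\to\mathbb Z_{>0}$, put
\[A(T,C)=\{(T(s),C(s)):s\in\nu\}.\]

\subsection{The Subset Expansion}

\begin{lemma}\label{place}
There are weights $w(T,C)\in\Ip$, unchanged by order-preserving relabellings of the values of $T$ and of $C$, and zero unless $|A(T,C)|=|\nu|$, such that for every partition $\lambda$,
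\[
\prod_{s\in\nu}\bigl(\lambda_{T(s)}-a'(s)+l'(s)\tau\bigr)=\sum_{C:\ A(T,C)\subseteq\lambda}w(T,C).
\]
\end{lemma}
\begin{proof}
We choose the values of $C$ one at a time, reading the columns of $\nu$ from left to right, each from top to bottom. Suppose we are at $s=(i,j)$, with $T(s)=r$. Let $M$ be the set of values $C(s')$ at earlier boxes with $T(s')\geqslant r$. Let $M_0\subseteq M$ be the set of those with $T(s')=r$. Since $T$ is column-strict, $|M_0|\leqslant j-1$. We shall maintain that
\begin{equation}\label{inv}
|M|\geqslant j-1,\qquad\text{and}\qquad|M|\geqslant j\ \text{ if }i>1.
\end{equation}
Enlarge $M_0$ to a set $M_1$ of size $j-1$ by adding the least elements of $M\setminus M_0$, and forbid the values in $M_1$. If $i>1$, give weight $1+(i-1)\tau$ to the least element of $M\setminus M_1$. Give weight $1$ to every other permitted value. Let $w(T,C)$ be the product of these weights, or $0$ if a forbidden value is ever used.

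After the box $(1,j)$ is treated, the set $M_1\cup\{C(1,j)\}$ has $j$ elements. It lies in the set $M$ of every later box, because later entries of $T$ are at most $T(1,j)$. This proves \eqref{inv}.

The rule involves only relative orders. Since $M_0$ is forbidden, the boxes $(T(s),C(s))$ are distinct. If the boxes chosen before $s$ lie in $\lambda$, then $M\subseteq[\lambda_r]$. The choices with $C(s)\leqslant\lambda_r$ then have total weight $\lambda_r-(j-1)+(i-1)\tau$, whatever the earlier choices were. The identity follows by induction on the number of boxes treated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $k=|\nu|$. By \eqref{tab} and Lemma~\ref{place}, $b_{\lambda\nu}=\sum_{A\subseteq\lambda,\,|A|=k}w_\nu(A)$, where $w_\nu(A)\in\fp$ depends only on the pattern of $A$. It remains to make the weights sum to $1$.

Let $\kappa(A)$ be the least partition containing the pattern of $A$. For a partition $\kappa$, let $N_\kappa(\lambda)$ count the pairs of increasing sequences of positive integers
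\[r_1<\dots<r_{\kappa_1'},\qquad c_1<\dots<c_{\kappa_1}\]
such that $(r_i,c_j)\in\lambda$ for all $(i,j)\in\kappa$. Each pattern $A$ with $\kappa(A)=\kappa$ occurs exactly $N_\kappa(\lambda)$ times among the subsets of $\lambda$. Let $n_\kappa$ be the number of such patterns with $k$ boxes, and let $W_\nu(\kappa)$ be the sum of their weights $w_\nu$. Then
\begin{equation}\label{N}
b_{\lambda\nu}=\sum_\kappa W_\nu(\kappa)N_\kappa(\lambda),\qquad\binom{|\lambda|}k=\sum_\kappa n_\kappa N_\kappa(\lambda).
\end{equation}
We have $N_\kappa(\kappa)=1$, and $N_\kappa(\lambda)=0$ unless $\kappa\subseteq\lambda$. So the functions $N_\kappa$ are linearly independent. Putting $x=z\bm1$ in \eqref{binom} gives $\sum_{|\nu|=k}b_{\lambda\nu}=\binom{|\lambda|}k$. Hence $\sum_\nu W_\nu(\kappa)=n_\kappa$, and $\pi_\nu(A)=W_\nu(\kappa(A))/n_{\kappa(A)}$ has the required properties.
\end{proof}

\subsection{Mixed Differences}

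\begin{proof}[Proof of Theorem~\ref{B}]
Let $s=(i,j)$. By Lemma~\ref{van}, we may redefine $\phi_{T,s}(z)$ to be $0$ for $z<j$ without changing \eqref{tab}. On the integers $z\geqslant j$, each $\phi_{T,s}$ is a product of functions whose values and increments lie in $\fpp$. Therefore
\[\phi_{T,s}(z)=\sum_{c=j}^z\epsilon_{T,s}(c)\qquad\text{with all }\epsilon_{T,s}(c)\in\fpp.\]
Expanding \eqref{tab}, we write $b_{\lambda\nu}$ as a sum of weights in $\fpp$, independent of $\lambda$. The sum runs over the pairs $(T,C)$ with $C(i,j)\geqslant j$ and $A(T,C)\subseteq\lambda$. By inclusion--exclusion, the alternating sum in the theorem is the total weight of the pairs with
\[K\subseteq A(T,C)\subseteq\lambda.\]
If such a pair exists, then $|K|\leqslant|\nu|$. Also $\nu'_j\leqslant T(1,j)\leqslant\lambda'_j$ for $j\leqslant\nu_1$, so $\nu\subseteq\lambda$.

Conversely, assume these two conditions. Let $r_1>\dots>r_p$ be the rows of the corners in $K$, so that $\lambda_{r_e}\geqslant e$. Write $r_e$ in the $e$th box of $\nu$, reading by columns from the left. That box lies in a column $j\leqslant e$, so $r_e\leqslant\lambda'_j$. Complete each column $j$ to a set of distinct elements of $[\lambda'_j]$. Sort the columns into decreasing order, and then sort the rows.

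Before the rows are sorted, each entry below the first row has a larger entry above it. Hence the $j$th largest entry of a row exceeds that of the next row, and the result $T$ is an RT. At most $j-1$ entries of any row exceed $\lambda'_j$, so $T(i,j)\leqslant\lambda'_j$. Now $C(s)=\lambda_{T(s)}$ gives a pair of the required kind.
\end{proof}

\section{Proof of Theorem~\ref{C} via a Column Recursion}\label{col}

We work in the commutative algebra generated over $\mathbb Q(\tau)[x]$ by $y_1,\dots,y_n$, subject to $y_i^2=0$. Put
\[
\beta_i=x_iy_i-\tau\sum_{j>i}y_j.
\]
For $S\subseteq[n]$, write $x_S,y_S,\beta_S$ for the products over $i\in S$. For a family $g=(g_S)$ indexed by the $k$-subsets of $[n]$, define $\langle\ell,g\rangle$ on elements $\ell$ of degree $k$ in $y$ by linearity and $\langle y_S,g\rangle=g_S$.

\subsection{An Invariant Cone}

A \textbf{diagram} is a product of \textbf{arcs} $y_a-y_b$, with $a<b$, and \textbf{rays} $y_c$, in which all indices are distinct. Let $\mathcal C_I$ be the $\Ip$-span of the diagrams with indices in $I$, and put $\mathcal C=\mathcal C_{[n]}$. For $d\geqslant0$ and $\lambda\in\mathcal P_n$, define linear maps by
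\[
U_d\,y_S=\sum_{Q\supseteq S,\ |Q\setminus S|=d}y_Q,\qquad
D_d\,y_S=\sum_{Q\subseteq S,\ |S\setminus Q|=d}y_Q,\qquad
L_\lambda\,y_S=\beta_S\big|_{x=\overline\lambda}.
\]

\begin{lemma}\label{cone}
The maps $U_d$, $D_d$ and $L_\lambda$ preserve $\mathcal C$.
\end{lemma}
\begin{proof}
The map $\sum_dU_d$ is multiplication by $\prod_i(1+y_i)$. Since $(1+y_a)(1+y_b)$ fixes $y_a-y_b$, and $1+y_c$ fixes $y_c$, the map $U_d$ adds $d$ rays at unused indices in all possible ways. The map $\sum_dD_d$ substitutes $y_i+1$ for $y_i$ in a multilinear polynomial. So $D_d$ deletes $d$ rays in all possible ways.

The case $d=1$ shows that if $a$ is less than every element of $I$, then
\begin{equation}\label{star}
\ell\in\mathcal C_I\quad\Longrightarrow\quad\sum_{j\in I}(y_a-y_j)\,\ell\in\mathcal C_{I\cup\{a\}}.
\end{equation}
Indeed, if a diagram $\ell$ uses $u$ indices, the sum equals $u\,y_a\ell+\sum_{j\text{ unused}}(y_a-y_j)\ell$.

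Now consider $L=L_\lambda$, and set $x=\overline\lambda$. For $a<b<c<d$ we have
\begin{align*}
(y_a-y_c)(y_b-y_d)&=(y_a-y_b)(y_c-y_d)+(y_a-y_d)(y_b-y_c),\\
(y_a-y_c)\,y_b&=(y_a-y_b)\,y_c+y_a\,(y_b-y_c).
\end{align*}
Draw arcs as semicircles and rays as vertical half-lines. These relations smooth a crossing and lower the number of crossings. Thus every diagram is a sum of \emph{planar} ones, in which arcs do not cross and no ray starts under an arc.

We prove the following by induction on the degree. \emph{If $\ell$ is planar with indices in an interval $I$, and either $\ell$ has no rays or $n\in I$, then $L\ell\in\mathcal C_I$.} Note that $L$ is multiplicative on factors with disjoint sets of indices. Let $a$ be the least index in $\ell$.

If $\ell=y_a\ell'$, then $L\ell'\in\mathcal C_{(a,n]}$ by induction. We conclude by \eqref{star}, since
\[\beta_a=\lambda_ay_a+\tau\sum_{j>a}(y_a-y_j).\]
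Otherwise $\ell=(y_a-y_b)\ell'\ell''$, where $\ell'$ is a product of arcs inside $(a,b)$, and $\ell''$ lies to the right of $b$. We have
\[
\beta_a-\beta_b=(\lambda_a-\lambda_b)y_a+(\overline\lambda_b+\tau)(y_a-y_b)+\tau\sum_{a<j<b}(y_a-y_j).
\]
By induction $L\ell'\in\mathcal C_{(a,b)}$, so \eqref{star} gives $(\beta_a-\beta_b)L\ell'\in\mathcal C_{[a,b]}$. Also $L\ell''\in\mathcal C_{I\cap(b,n]}$. The two factors have disjoint indices, so their product lies in $\mathcal C_I$.
\end{proof}

Call a family $g$ of elements of $\mathbb Q(\tau)$ \textbf{positive} if $\langle\ell,g\rangle\in\Ip$ for all $\ell\in\mathcal C$ of degree $k$. The constant family $1$ is positive. A positive family on $[n-1]$ stays positive when extended by zero to $[n]$, because setting $y_n=0$ sends a diagram to a diagram or to zero.

\subsection{Adding a Column}

Call a homogeneous polynomial $G$ \textbf{$k$-admissible} if it is symmetric in $x_1,\dots,x_k$ and lies in the span of the $E_\eta$ with $\eta_{k+1}=\dots=\eta_n=0$. By (E3) it is also symmetric in the other variables. So we may define $G_S=wG$, for any permutation $w$ with $w[k]=S$. Put $S_0=\{n-k+1,\dots,n\}$. Then $\Phi^kG=x_{S_0}G_{S_0}$.

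\begin{lemma}\label{step}
Let $G$ be $k$-admissible, and put $g_S(x)=(\Psi G_S)(x-\bm1)$. Then $\Psi(x_SG_S)=\langle\beta_S,g\rangle$ for every $k$-subset $S$.
\end{lemma}
\begin{proof}
We first treat $S=S_0$. If $\eta_n=0$, then $\overline\eta_n=0$, and (E5) gives $\Psi(x_nE_\eta)=x_n\Psi E_\eta$. Multiplication by $x_n$ equals $\Phi s_1\cdots s_{n-1}$. For $k<n$, (E6) therefore yields
\[\Psi G_{[k]}=\omega\,\Psi G_{[k]+1}.\]
Since $\sigma_i\omega=\omega\sigma_{i+1}$ for $1\leqslant i\leqslant n-2$, it follows that $\Psi G_S=\omega\,\Psi G_{S+1}$ for all $S\subseteq[n-1]$. Hence $\Psi G=\omega^{n-k}\Psi G_{S_0}$, which is trivially true for $k=n$ as well. As $\omega^n$ is the shift by $-\bm1$, we obtain
\[
\Psi(x_{S_0}G_{S_0})=(x_n\omega)^k\Psi G=x_{S_0}\,\omega^n\Psi G_{S_0}=x_{S_0}g_{S_0}.
\]
This is the claim for $S_0$, because $\beta_{S_0}=x_{S_0}y_{S_0}$.

By (E6), $\sigma_i$ sends the left side for $S$ to the left side for $s_iS$. It suffices to show the same for the right side. We have $\sigma_ig_S=g_{s_iS}$ and
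\[\sigma_i(pf)=(s_ip)(\sigma_if)+\tau(N_{i,i+1}p)f.\]
Thus $\sigma_i\langle\ell,g\rangle=\langle\hat\sigma\ell,g\rangle$, where $\hat\sigma=\hat s+\tau N_{i,i+1}$. Here $\hat s$ exchanges both $x_i,x_{i+1}$ and $y_i,y_{i+1}$, while $N_{i,i+1}$ acts on $x$ alone.

The operator $\hat\sigma$ commutes with multiplication by $\beta_j$ for $j\ne i,i+1$, and by $Y=\tau\sum_{j>i+1}y_j$. Direct substitution shows that it exchanges $\beta_i$ and $\beta_{i+1}$. It therefore fixes
\[
\beta_i\beta_{i+1}=x_ix_{i+1}y_iy_{i+1}-Y(\beta_i+\beta_{i+1})-Y^2 .
\]
So $\hat\sigma\beta_S=\beta_{s_iS}$ for all $S$.
\end{proof}

\subsection{Rectangles}

Fix $1\leqslant k\leqslant n$. The polynomial $G^{(m)}=E_{(m^k,0^{n-k})}$ is $k$-admissible, and $G^{(0)}=1$. For $m\geqslant1$ put $F^{(m)}_S=x_SG^{(m-1)}_S$. By (E3), $F^{(m)}_{S_0}=E_{(0^{n-k},m^k)}$. Define
\[
u_d=\prod_{i=1}^d\frac{i\tau}{m+i\tau},\qquad \Delta_m=\prod_{i=1}^k(m+i\tau).
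\]

\begin{lemma}\label{mix}
For $m\geqslant1$, the coefficient of $x_Q^m$ in $G_S^{(m)}$ is $u_{|Q\setminus S|}$, and
\[G^{(m)}_S=\sum_{|Q|=k}u_{|Q\setminus S|}F^{(m)}_Q.\]
Moreover, for $0\leqslant p\leqslant k$,
\begin{equation}\label{CV}
\Delta_m\,u_{k-p}=\sum_{e=0}^p\binom pe\gamma_e,\qquad\gamma_e=(k-e)!\,\tau^{k-e}\prod_{i=0}^{e-1}(m+i\tau)\in\Ip .
\end{equation}
\end{lemma}
\begin{proof}
Take $S=[k]$ and $G=G^{(m)}$. By symmetry, the coefficient of $x_Q^m$ in $G$ depends only on $d=|Q\setminus[k]|$. Call it $v_d$, so that $v_0=1$. Summing (E2) over $i\leqslant k$, and using the symmetry of $G$ in $x_1,\dots,x_k$, gives
\[
\Bigl(\sum_{i\leqslant k}x_i\partial_i+\tau\sum_{i\leqslant k<j}x_jN_{ij}\Bigr)G=km\,G .
\]
Compare coefficients of $x_Q^m$. Monomials with lower sorted exponent do not contribute. Among the monomials $x_R^m$, the operator $x_jN_{ij}$ contributes $x^m_{s_{ij}R}$ if $i\in R$ and $j\notin R$. It contributes $-x_R^m$ if $j\in R$ and $i\notin R$. Hence
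\[(k-d)m\,v_d+\tau d^2(v_{d-1}-v_d)=km\,v_d,\]
and so $v_d=u_d$.

By (E3), the $F_Q^{(m)}$ span $V_{(m^k)}$. By (E1), the coefficient of $x_R^m$ in $F_Q^{(m)}$ is $\delta_{QR}$. This gives the expansion of $G_S^{(m)}$. After division by $k!\,\tau^k$, \eqref{CV} is the Chu--Vandermonde evaluation of the terminating series ${}_2F_1(-p,m/\tau;-k;1)$.
\end{proof}

\begin{proposition}\label{rect}
For all $m\geqslant0$ and $\lambda\in\mathcal P_n$, the family
\[g^{(m)}_S(\lambda)=\Delta_1\cdots\Delta_m\,(\Psi G_S^{(m)})(\overline\lambda)\]
is positive.
\end{proposition}
\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Put
\[f_S(\lambda)=\Delta_1\cdots\Delta_{m-1}(\Psi F_S^{(m)})(\overline\lambda).\]
Since $U_{k-e}D_{k-e}\,y_S=\sum_Q\binom{|Q\cap S|}e\,y_Q$, Lemma~\ref{mix} gives
\[
\langle\ell,g^{(m)}(\lambda)\rangle=\sum_{e=0}^k\gamma_e\,\langle U_{k-e}D_{k-e}\,\ell,\ f(\lambda)\rangle .
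\]
By Lemma~\ref{cone}, it is enough to show that $f(\lambda)$ is positive. We do this by a second induction, on $n\geqslant k$.

If $\lambda_n>0$, then $\lambda-\bm1$ is a partition. Lemma~\ref{step} gives
\[\langle\ell,f(\lambda)\rangle=\langle L_\lambda\ell,\ g^{(m-1)}(\lambda-\bm1)\rangle,\]
and Lemma~\ref{cone} applies.

Suppose $\lambda_n=0$. Then $\beta_n$ vanishes at $\overline\lambda$, so $f_S(\lambda)=0$ for $n\in S$. This settles the case $n=k$. For $n\notin S$, setting $x_n=0$ in $F_S^{(m)}$ gives the same polynomial in $n-1$ variables. This follows by induction on $m$ from Lemma~\ref{mix}, since $u_d$ does not involve $n$. Moreover $\overline{(\gamma,0)}=(\overline\gamma+\tau\bm1,0)$, so (E5) implies
\[
(\Psi F)(x'+\tau\bm1,0)=\Psi\bigl(F|_{x_n=0}\bigr)(x'),\qquad x'=(x_1,\dots,x_{n-1}).
\]
Thus $f(\lambda)$ is the extension by zero of the corresponding family for $n-1$, and is positive.
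\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
We may assume $\nu\subseteq\lambda$ and $\nu\neq\bm0$, and take $n$ to be the number of rows of $\lambda$. If $\nu$ is a column, then $\psi_T=1$, and the result follows from \eqref{tab} and Lemma~\ref{place}.

Let $\nu=((m+1)^k,1^j)$ with $m,k\geqslant1$ and $j\geqslant0$. By (E3), the sum of the $G_Q^{(m)}$ over the $k$-subsets $Q\subseteq[k+j]$ is $(k+j)$-admissible. The polynomial
\[
Z=\sum_{|S|=k+j}x_S\sum_{Q\subseteq S,\ |Q|=k}G_Q^{(m)}
\]
is symmetric and lies in $V_\nu$ by (E3). So it is a multiple of $P_\nu$ by (E4). By Lemma~\ref{mix} and Chu--Vandermonde, its coefficient of $x^\nu$ is
\[
\sum_d\binom kd\binom jd u_d=\frac1{\Delta_m}\prod_{i=1}^k\bigl(m+(i+j)\tau\bigr).
\]
On the other hand,
\[c_\nu=j!\,k!\,\tau^{j+k}\Delta_1\cdots\Delta_{m-1}\prod_{i=1}^k(m+(i+j)\tau).\]
Hence $c_\nu P_\nu=j!\,k!\,\tau^{j+k}\Delta_1\cdots\Delta_mZ$. Applying $\Psi$ and Lemma~\ref{step}, we find
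\begin{equation}\label{final}
B_{\lambda\nu}=j!\,k!\,\tau^{j+k}\sum_{|S|=k+j}\bigl\langle D_jL_\lambda\,y_S,\ g^{(m)}(\lambda-\bm1)\bigr\rangle .
\end{equation}
This lies in $\Ip$ by Lemma~\ref{cone} and Proposition~\ref{rect}. In these formulas, each column of $\nu$ contributes at most twice its length to the degree in $\tau$. So $\deg B_{\lambda\nu}\leqslant2|\nu|$, as is also true when $\nu$ is a column.

The formulas of \cite[Theorem~D and Proposition~4.3]{CS} give the known symmetry $b_{\lambda'\nu'}(\tau)=b_{\lambda\nu}(1/\tau)$. Therefore $B_{\lambda'\nu'}(\tau)=\tau^{2|\nu|}B_{\lambda\nu}(1/\tau)$. This treats the conjugate shapes and completes case 1.

For case 2, let $n\leqslant3$. If $\nu$ has at most two rows, case 1 applies. Otherwise $n=3$ and $P_\nu=\Phi^3P_{\nu-\bm1}$, so (E6) gives
\[
B_{\lambda\nu}=\overline\lambda_1\overline\lambda_2\overline\lambda_3\,\frac{c_\nu}{c_{\nu-\bm1}}\,B_{\lambda-\bm1,\nu-\bm1}.
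\]
The ratio is the product of the hooks in the first column, so we conclude by induction on $|\nu|$.
\end{proof}

For example, take $\nu=(2,1)$ and $\lambda=(3,2,1)$. Then $g^{(1)}(\lambda-\bm1)=(2+3\tau,\,1+3\tau,\,3\tau)$, and \eqref{final} gives $B_{\lambda\nu}=\tau^2(26+83\tau+26\tau^2)$.

\section{Applications and Future Extensions}\label{app}

\subsection{Multirectangular Coordinates}

Let $\mathbf r^{\mathbf p}$ be the partition with $p_i$ rows of length $r_i+\dots+r_d$, for $1\leqslant i\leqslant d$. The shifted Jack polynomial of \cite{AF}, with parameter $1/\tau$, is a positive multiple of the function $\lambda\mapsto b_{\lambda\nu}$. Alexandersson and F\'eray expand it in falling factorials of the $p_i$ and $r_i$. They conjecture that, after normalization, the coefficients are polynomials in the parameter with non-negative coefficients. Even non-negativity in the zonal case $\tau=1/2$ is left open in \cite{AF}.

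\begin{corollary}\label{AF}
For every $\nu$, the function $b_{\mathbf r^{\mathbf p},\nu}$ is an $\fp$-combination of the products $\prod_i\binom{p_i}{a_i}\binom{r_i}{e_i}$. In particular, its falling factorial coefficients are non-negative for every $\tau>0$.
\end{corollary}
\begin{proof}
The rows of $\mathbf r^{\mathbf p}$ fall into blocks of sizes $p_i$, and its columns into blocks of sizes $r_i$. Whether a box belongs to the partition depends only on its two blocks. So $N_\kappa(\mathbf r^{\mathbf p})$ is a sum of such products. Now use \eqref{N}.
\end{proof}

\subsection{Positivity and Inequality}

Fix $\tau>0$ and $x\in(0,\infty)^n$, and put $\rho_i=(n+1)/2-i$. The Heckman--Opdam hypergeometric function at $\log x$ is a real analytic, symmetric function $\varphi$ of the spectral parameter in $\mathbb R^n$, with $\varphi(\lambda+\tau\rho)=\Omega_\lambda(x)$. McSwiggen and Sahi proved that $\varphi$ is log-convex, and hence convex \cite{MS,MSb}.

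\begin{proof}[Proof of Theorem~\ref{D}]
The cone $\fp^{\mathbb R}$ is closed under addition. So for dominance we may assume $\lambda=\mu+\varepsilon_i-\varepsilon_j$ with $i<j$. We claim that $\delta=\Omega_\lambda(x)-\Omega_\mu(x)$ is either zero for all $\tau$, or positive for all $\tau>0$. If all $x_i$ are equal, then $\delta=0$. Assume they are not, and fix $\tau>0$.

Suppose first that all $x_i>0$. The function
\[h(z)=\varphi\bigl(\mu+\tau\rho+z(\varepsilon_i-\varepsilon_j)\bigr)\]
is convex, analytic, and symmetric about a negative value of $z$. Thus $\delta=h(1)-h(0)\geqslant0$, with equality only if $h$ is constant. A convex function on $\mathbb R^n$ that is constant on one line is constant on every parallel line. By symmetry, $\varphi$ would then depend only on the sum of the coordinates, which gives $\Omega_{(2)}(x)=\Omega_{(1,1)}(x)$. But $\Omega_{(2)}-\Omega_{(1,1)}$ is a nonzero symmetric quadratic form vanishing at $\bm1$. It is therefore a nonzero multiple of $\sum_{a<b}(x_a-x_b)^2$, a contradiction. So $\delta>0$.

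Now let $x=(x',0,\dots,0)$ with $x'\in(0,\infty)^p$ and $0<p<n$. If $\mu$ has more than $p$ rows, then $\delta=\Omega_\lambda(x)$, and the claim is clear. Otherwise, by \cite[VI.(10.20)]{Mac},
\[
\Omega_\kappa(x)=\Omega_\kappa(x')\prod_{s\in\kappa}\frac{p\tau+a'-l'\tau}{n\tau+a'-l'\tau}\qquad(\kappa=\lambda,\mu).
\]
Each fraction is positive and strictly increasing in $a'-l'\tau$. Passing from $\mu$ to $\lambda$ increases this quantity for one box. Since $\Omega_\lambda(x')\geqslant\Omega_\mu(x')>0$, we get $\delta>0$. This proves the claim.

Each $\Omega_\kappa(x)$ lies in $\fp^{\mathbb R}$, by the tableau formula for Jack polynomials. So $\delta=f/g$, where $g$ has non-negative coefficients and the polynomial $f$ is zero or positive on $(0,\infty)$. By the classical theorem of Poincar\'e and P\'olya \cite[Section~2.24]{HLP}, $(1+\tau)^Nf$ has non-negative coefficients for large $N$. Hence $\delta\in\fp^{\mathbb R}$.

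For weak dominance we use the reduction in \cite[Section~6.1]{CS}. The first $|\mu|$ boxes of $\lambda$, read by rows, form a partition $\kappa\subseteq\lambda$ that dominates $\mu$. Apply Theorem~\ref{A} to $\lambda\supseteq\kappa$, and the dominance case to $\kappa,\mu$ at $\bm1+x$.
\end{proof}

\subsection{Remaining Problems}

The natural goal is $B_{\lambda\nu}\in\Ip$ for all $\lambda$ and $\nu$. The column recursion extends to any shape, but its states then become flags of subsets, and we do not know an invariant cone for these. We have also not treated coefficientwise positivity for $\BJ,\AM,\BM$, or the conjectures of \cite{CS} on Littlewood--Richardson coefficients.

\end{document}
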